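\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Pm}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Nb}{\overline{\mathbb N}}
\newcommand{\Lp}{\mathbb L}
\newcommand{\D}{\mathbb D}
\newcommand{\G}{\mathcal G}
\newcommand{\FG}{\mathbb G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\tP}{\widetilde{\mathcal P}}
\newcommand{\tmu}{\widetilde\mu}
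\newcommand{\ud}{\mathrm d}
\newcommand{\Jp}{\xrightarrow{\ (\mathrm J_1,\Pm)\ }}

\begin{document}

\title[Stability of martingale representations]{Stability of martingale representations:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Papapantoleon, Possama\"i and Saplaouras showed that orthogonal decompositions of square-integrable martingales are stable under weak convergence of filtrations, provided the limit is quasi-left-continuous and has the predictable representation property. We give a short proof of their theorem, under the same hypotheses. The orthogonal remainder is the error of an $\Lp^2$-projection, so it is enough to approximate a generating family of limiting stochastic integrals. This approximation and the convergence of the angle brackets both follow from one energy inequality. The proof needs no tightness argument, no enlargement of filtration and no Young functions.
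\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Suppose that for each $k\in\N\cup\{\infty\}$ we are given a filtration $\FG^k$, a square-integrable $\FG^k$-martingale $X^k$ and a square-integrable random variable $\xi^k$. The martingale $Y^k:=\E[\xi^k|\G^k_\cdot]$ splits as
\begin{equation}\label{eq:dec}
Y^k=Y^k_0+Z^k\cdot X^{k,c}+U^k\star\tmu^k+N^k,
\end{equation}
where $X^{k,c}$ is the continuous martingale part of $X^k$, $\tmu^k$ is its compensated jump measure, and $N^k$ is orthogonal to all stochastic integrals of these two kinds. The stability problem asks whether the terms of \eqref{eq:dec} converge when the data $(\FG^k,X^k,\xi^k)$ do. It arises whenever a hedging problem or a backward stochastic differential equation is discretised.

\medskip
For a fixed filtration and Kunita--Watanabe decompositions, the problem was studied by Jacod, M\'el\'eard and Protter \cite{JMP}. Varying filtrations are handled by the extended convergence of Aldous \cite{Ald} and by the weak convergence of filtrations of Hoover \cite{Hoo} and Coquet, M\'emin and S{\l}omi\'nski \cite{CMS}. In that setting, Briand, Delyon and M\'emin \cite{BDM} treated Brownian limits, M\'emin \cite{Mem} proved the stability of Doob--Meyer decompositions, and Madan, Pistorius and Stadje \cite{MPS} treated random walk approximations of L\'evy processes. The general theorem is due to Papapantoleon, Possama\"i and Saplaouras \cite[Theorem 3.3]{PPS}.\footnote{Numbered references to \cite{PPS} follow its arXiv version.} It puts no structural restriction on the approximating filtrations, and it has since been applied to backward equations in \cite{JM,PPS2}. We know of no proof in this generality other than the original one, which proceeds by identifying the limit points in law of $(N^k)$.

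\medskip
The present paper proves the same theorem without taking limit points. The $\Lp^2$-norm of $N^k_\infty$ is the distance from $\xi^k-Y^k_0$ to the space of stochastic integrals, so any one good approximation bounds it. The limiting martingales that admit good approximations form a closed space, stable under stochastic integration, and we only have to exhibit generators in it. We choose these to be compensated \emph{bounded} increasing processes, for which all integrability questions are elementary. Only textbook results are used without proof. In particular, we prove the case of M\'emin's theorem that we need.

\medskip
Section \ref{sec:prel} lists the background material. Section \ref{sec:main} states the theorem, relates our argument to earlier ones, outlines it and then carries it out. The appendix proves a preliminary lemma on the Skorokhod topology.

\medskip
\noindent{\bf Notation.}
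We put $\Nb:=\N\cup\{\infty\}$ and write $\|\cdot\|$ for the norm of $\Lp^2(\Pm)$. For a path or process $\alpha$, we set $\alpha^*_T:=\sup_{t\le T}|\alpha_t|$ and $\alpha^*:=\sup_{t\geq0}|\alpha_t|$. Integrals $\int_s^t$ are over $(s,t]$. Unspecified limits are taken as $k\to\infty$.

\section{Preliminaries}\label{sec:prel}

\subsection{The stochastic basis}

Everything is defined on one probability space $(\Omega,\G,\Pm)$. Filtrations satisfy the usual conditions, and (sub)martingales are taken c\`adl\`ag. For a filtration $\mathbb F$, we put $\mathcal F_\infty:=\bigvee_t\mathcal F_t$, and we let $\cH^2(\mathbb F)$ be the Hilbert space of real $\Lp^2$-bounded martingales $M$, with norm $\|M_\infty\|$. If $\mathbb F$ is quasi-left-continuous, then an element $M$ of $\cH^2(\mathbb F)$ almost surely does not jump at a given predictable time, in particular at a given deterministic time, and $\langle M\rangle$ is continuous \cite[I.4.2]{JS}.

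Predictable increasing processes are natural \cite[VI.57, VI.61]{DM}. That is, if $B$ is such a process, with $B_0=0$, and $M$ is a uniformly integrable martingale, then
\begin{equation}\label{eq:natural}
\E[M_\infty B_\infty]=\E\int_0^\infty M_{t-}\,\ud B_t,
\end{equation}
provided that either $M\ge0$ or $M_\infty,B_\infty\in\Lp^2$.

\subsection{Stochastic integrals and orthogonal decompositions}\label{sec:int}

Let $X\in\cH^2(\mathbb F)^\ell$. Let $\mu$ be its jump measure, which is also that of its purely discontinuous part. Let $\nu$ be the compensator of $\mu$, and $\tmu:=\mu-\nu$. We write $*$ for pathwise integrals and $\star$ for stochastic integrals against random measures. On the product $\tP$ of the predictable $\sigma$-field and $\mathcal B(\R^\ell)$, define the measure $M_\mu(C):=\E[\mathbf 1_C*\mu_\infty]$. It is carried by $\{x\ne0\}$, and it is finite on each set $\{|x|>\varepsilon\}$ because $\E\sum_t|\Delta X_t|^2<\infty$.

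We denote by $\cI$ the linear space of all martingales $Z\cdot X^c+U\star\tmu$, with $Z$ and $U$ predictable and both terms in $\cH^2(\mathbb F)$. We use the following facts from \cite{JS}.
\begin{enumerate}[label=(I\arabic*)]
\item\label{I1} $X^i-X^i_0=X^{c,i}+x^i\star\tmu\in\cI$ for $1\le i\le\ell$ (II.2.38).
\item\label{I2} For $H$ bounded and predictable, $H\cdot(Z\cdot X^c+U\star\tmu)=(HZ)\cdot X^c+(HU)\star\tmu$ (II.1.30, III.4.5).
\item\label{I3} If $\E[|U|*\mu_\infty]<\infty$, then $U\star\tmu=U*\mu-U*\nu$ (II.1.28).
\item\label{I4} If $X$ is quasi-left-continuous, then $\nu$ can be chosen with $\nu(\{t\}\times\R^\ell)=0$ for all $t$, and $U\mapsto U\star\tmu$ is an isometry from $\Lp^2(\tP,M_\mu)$ onto the space of square-integrable integrals against $\tmu$ (II.1.19, II.1.33).
\end{enumerate}

The \emph{orthogonal decomposition} of $Y\in\cH^2(\mathbb F)$ is $Y=Y_0+I+N$, where $I\in\cI$, $\langle N,X^{c,i}\rangle=0$ for all $i$, and $M_\mu[\Delta N|\tP]=0$ \cite[III.4.24]{JS}. These conditions make $N$ orthogonal to $\cI$; see \cite[III.4.5]{JS} and \cite[Theorem 13.3.16]{CE}. Hence, by Pythagoras' theorem,
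\begin{equation}\label{eq:dist}
\|N_\infty\|=\rho(Y_\infty-Y_0),\qquad\text{where }\ \rho(\eta):=\inf_{J\in\cI}\|\eta-J_\infty\|.
\end{equation}
Note that $\rho$ is a seminorm on all of $\Lp^2(\Omega,\G,\Pm)$, and that $\rho\le\|\cdot\|$. We say that $X$ has the \emph{predictable representation property} if $\cI=\{M\in\cH^2(\mathbb F):M_0=0\}$.

\subsection{The Skorokhod space and convergence of filtrations}

Let $\D^q$ be the space of c\`adl\`ag paths from $[0,\infty)$ to $\R^q$. We let $\delta$ be any metric on $\D^q$ that induces the $\mathrm J_1$-topology and satisfies $\delta(\alpha,\beta)\le(\alpha-\beta)^*$, as the metric used in \cite{PPS} does. If $\alpha^k\to\alpha$ in $\D^q$, then the following hold \cite[VI.1.14, VI.1.17, VI.2.3, VI.2.8]{JS}.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $\alpha^k_t\to\alpha_t$ if $t=0$ or $\Delta\alpha_t=0$. The convergence is locally uniform if $\alpha$ is continuous.
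\item\label{S2} $f(\alpha^k)\to f(\alpha)$ in $\D^p$ for every continuous $f:\R^q\to\R^p$.
\item\label{S3} $\big(\alpha^k,\sum_{s\le\cdot}g(\Delta\alpha^k_s)\big)\to\big(\alpha,\sum_{s\le\cdot}g(\Delta\alpha_s)\big)$ in $\D^{q+1}$ for every continuous $g:\R^q\to\R$ that vanishes near $0$.
\end{enumerate}
By passing to almost surely convergent subsequences, these facts carry over to convergence in probability in $\D^q$, which we denote by $\Jp$.

\begin{definition}
Let $(\FG^k)_{k\in\Nb}$ be filtrations.
\begin{enumerate}[label=(\roman*)]
\item $\FG^k$ \emph{converges weakly} to $\FG^\infty$ if $\E[\eta|\G^k_\cdot]\Jp\E[\eta|\G^\infty_\cdot]$ for every real $\eta\in\Lp^1(\G^\infty_\infty)$.
\item A sequence $(M^k)_{k\in\Nb}$ of $\R^q$-valued processes is \emph{admissible} if $M^k=\E[\eta^k|\G^k_\cdot]$ for all $k\in\Nb$, where $\eta^k\to\eta^\infty$ in $\Lp^2$ and $\eta^\infty$ is $\G^\infty_\infty$-measurable.
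\end{enumerate}
\end{definition}

Putting admissible sequences side by side gives an admissible sequence. The next lemma therefore always yields \emph{joint} convergence. Its proof is in Appendix \ref{app}.

\begin{lemma}\label{lem:adm}
Suppose that $\FG^k$ converges weakly to a quasi-left-continuous filtration $\FG^\infty$, and let $(M^k)_{k\in\Nb}$ be admissible. Then
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{adm:ui} the variables $((M^k)^*)^2$, $k\in\Nb$, are uniformly integrable;
\item\label{adm:J} $\E[\delta(M^k,M^\infty)^2]\to0$;
\item\label{adm:t} $M^k_t\to M^\infty_t$ in $\Lp^2$ for every $t\in[0,\infty)$.
\end{enumerate}
\end{lemma}

\section{Stability of martingale representations}\label{sec:main}

\subsection{Assumptions and statement of the main theorem}

The hypotheses are those of \cite{PPS}, with the same labels.
\begin{enumerate}[label={\bf(M\arabic*)}]
\item\label{M1} Both $\FG^\infty$ and $X^\infty$ are quasi-left-continuous.
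\item\label{M2} $X^k\in\cH^2(\FG^k)^\ell$ for all $k\in\Nb$, and $X^k_\infty\to X^\infty_\infty$ in $\Lp^2$.
\item\label{M3} $X^\infty$ has the predictable representation property in $\FG^\infty$.
\item\label{M4} $\FG^k$ converges weakly to $\FG^\infty$.
\item\label{M5} $\xi^k\in\Lp^2(\G^k_\infty)$ for all $k\in\Nb$, and $\xi^k\to\xi^\infty$ in $\Lp^2$.
\end{enumerate}
We write $\mu^k,\nu^k,\tmu^k,\cI^k,\rho_k$ for the objects that Subsection \ref{sec:int} attaches to $(X^k,\FG^k)$.

\begin{theorem}[{\cite[Theorem 3.3]{PPS}}]\label{thm:main}
Assume \ref{M1}--\ref{M5}. For $k\in\Nb$, let \eqref{eq:dec} be the orthogonal decomposition of $Y^k:=\E[\xi^k|\G^k_\cdot]$, and put $I^k:=Z^k\cdot X^{k,c}+U^k\star\tmu^k$. Then
\begin{gather}
\E\Big[\delta\big((Y^k,I^k,N^k),\,(Y^\infty,I^\infty,0)\big)^2\Big]\longrightarrow0,\label{eq:main1}\\
\E\Big[\delta\big((\langle Y^k\rangle,\langle Y^k,X^k\rangle,\langle N^k\rangle),\,(\langle Y^\infty\rangle,\langle Y^\infty,X^\infty\rangle,0)\big)\Big]\longrightarrow0.\label{eq:main2}
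\end{gather}
\end{theorem}

Brackets with index $k$ are computed in $\FG^k$. The proof gives \eqref{eq:main2} even with the uniform distance on $[0,\infty)$ in place of $\delta$.

\subsection{Complements and an example}

\begin{remark}
The additional bracket convergence in \cite[Corollary 3.10]{PPS} comes with the same proof. There $X^k=X^{k,\circ}+X^{k,\natural}$ is a sum of two square-integrable martingales whose terminal values converge in $\Lp^2$ to those of the continuous and purely discontinuous parts of $X^\infty$. The sequence $(Y^k,X^{k,\circ},X^{k,\natural})$ is then admissible, so its brackets converge by Corollary \ref{cor:bracket} below.
\end{remark}

Without \ref{M3}, the proof still yields $\limsup_k\|N^k_\infty\|\le\|N^\infty_\infty\|$; see \eqref{eq:limsup}. Hence \ref{M3} may be replaced by the condition $N^\infty=0$ for the given $\xi^\infty$. In general, however, $N^k$ need not converge to $N^\infty$.

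\begin{example}
Let $\beta$ be a Brownian motion stopped at time $1$. For all $k\in\Nb$, let $\FG^k$ be its augmented filtration and let $\xi^k=\beta_1$. Take $X^k=\beta/k$ and $X^\infty=0$. Every assumption except \ref{M3} holds, yet $N^k=0$ for finite $k$ and $N^\infty=\beta$.
\end{example}

\subsection{Comparison with earlier proofs}

The proof in \cite{PPS} develops the method of \cite{BDM}. It shows that $(N^k,\langle N^k\rangle)$ is tight and enlarges $\FG^\infty$ so that a given limit point becomes adapted. It then passes to the limit in quadratic covariations, obtains integrability of the limit point from martingale inequalities for moderate Young functions, and proves that $\FG^\infty$ is immersed in the enlarged filtration. This occupies Subsections 3.5--3.8 and most of the appendix of \cite{PPS}, and it takes \cite[Theorem 11, Corollary 12]{Mem} as inputs. None of the steps just listed is needed below.

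We do keep one idea from \cite[Subsection 3.5]{PPS}: compensated sums of functions of the jumps converge because Doob--Meyer decompositions are stable. In \cite{PPS} these martingales are used to test a limit point of $(N^k)$. Here they serve as competitors in the infimum \eqref{eq:dist}, after a transformation that makes the sums bounded.

The other ingredients have known sources too. Proposition \ref{prop:DM} and Corollary \ref{cor:bracket} are versions of the two results of M\'emin cited above, and we claim no novelty for their statements. Lemma \ref{lem:energy} is the classical energy computation of \cite[Chapter VI]{DM}, performed on a grid. Controlling a martingale part by the supremum of the semimartingale and the variation of its drift goes back, for a fixed filtration, at least to Barlow and Protter \cite{BP}. Lemma \ref{lem:adm} is essentially \cite[Proposition 7]{CMS} and \cite[Proposition 1]{Mem}. Finally, Proposition \ref{prop:approx} is one half of convergence of subspaces in the sense of Mosco \cite{Mos}, whose link with orthogonal projections is standard.

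\subsection{Plan of the proof}

We reduce the theorem in three steps, and then establish them in reverse order.

\medskip\noindent
{\bf Step 1:} \emph{$N^k_\infty\to0$ in $\Lp^2$.} By \eqref{eq:dist} and \ref{M3}, this follows from Step 2.

\medskip\noindent
{\bf Step 2:} \emph{$\rho_k(J_\infty)\to0$ for every $J\in\cI^\infty$.} It suffices to treat $X^\infty$, which is covered by \ref{M2}, and the martingale parts of the processes $1-\exp(-g*\mu^\infty)$, which are covered by Step 3.

\medskip\noindent
{\bf Step 3:} \emph{Doob--Meyer decompositions of bounded submartingales are stable.} Applied to squares of bounded martingales, this also gives the convergence of all the angle brackets.

\medskip
From now on, \ref{M1} and \ref{M4} are in force, so Lemma \ref{lem:adm} applies.

\subsection{Step 3 holds}

Fix $T\in(0,\infty)$. For $n\ge1$, $t_i:=iT/n$ and a path $\alpha$, put
\[
q_n(\alpha):=\sum_{i=1}^n(\alpha_{t_i}-\alpha_{t_{i-1}})^2,\qquad
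w_n(\alpha):=\max_{1\le i\le n}\ \sup_{t_{i-1}\le u\le t_i}|\alpha_u-\alpha_{t_{i-1}}|.
\]

\begin{lemma}\label{lem:energy}
In any filtration $\mathbb F$, let $D=R+B$, where $R\in\cH^2(\mathbb F)$ and $B$ is predictable and increasing, with $B_0=0$ and $B_\infty\in\Lp^2$. Then
\[
\|R_T-R_0\|^2\le\E[q_n(D)]+2\,\|w_n(D)\|\,\|B_T\|.
\]
\end{lemma}

\begin{proof}
Let $(s,t]$ be an interval of the grid. By \eqref{eq:natural} and by pathwise integration by parts, respectively,
\[
\E[(R_t-R_s)(B_t-B_s)]=\E\int_s^t(R_{u-}-R_s)\,\ud B_u,\qquad
(B_t-B_s)^2\ge2\int_s^t(B_{u-}-B_s)\,\ud B_u.
\]
Expanding the square $(D_t-D_s)^2$ therefore gives
\begin{align*}
\|D_t-D_s\|^2&\ge\|R_t-R_s\|^2+2\,\E\int_s^t(D_{u-}-D_s)\,\ud B_u\\
&\ge\|R_t-R_s\|^2-2\,\E[w_n(D)(B_t-B_s)].
\end{align*}
Sum over the grid, using the orthogonality of the increments of $R$, and apply the Cauchy--Schwarz inequality.
\end{proof}

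\begin{proposition}\label{prop:DM}
For $k\in\Nb$, let $S^k$ be a $\FG^k$-submartingale with values in $[0,1]$. Let $S^k=L^k+B^k$ be its Doob--Meyer decomposition, with $B^k$ predictable and increasing and $B^k_0=0$. Then $L^k\in\cH^2(\FG^k)$. Suppose moreover that $B^\infty$ is continuous and that
\begin{equation}\label{eq:ext}
\big(S^k,\E[\zeta|\G^k_\cdot]\big)\Jp\big(S^\infty,\E[\zeta|\G^\infty_\cdot]\big)\quad\text{in $\D^2$, for every }\zeta\in\Lp^2(\G^\infty_\infty).
\end{equation}
Then, for every $T<\infty$, we have $(B^k-B^\infty)^*_T\to0$ and $L^k_T\to L^\infty_T$ in $\Lp^2$.
\end{proposition}

\begin{proof}
The process $P^k:=\E[B^k_\infty|\G^k_\cdot]-B^k=\E[S^k_\infty|\G^k_\cdot]-S^k$ is at most $1$. So is its left-limit process, which is the predictable projection of $B^k_\infty-B^k_-$. Since $B^k$ is predictable,
\begin{equation}\label{eq:Bbound}
\|B^k_\infty\|^2\le2\,\E\int_0^\infty(B^k_\infty-B^k_{t-})\,\ud B^k_t=2\,\E\int_0^\infty P^k_{t-}\,\ud B^k_t\le2\,\E[B^k_\infty]\le2.
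\end{equation}
In particular $L^k\in\cH^2(\FG^k)$ for all $k\in\Nb$.

We compare $L^k$ with the $\FG^k$-martingale closed by $L^\infty_\infty$. Set
\[
\widehat L^k:=\E[L^\infty_\infty|\G^k_\cdot],\qquad R^k:=L^k-\widehat L^k,\qquad D^k:=S^k-\widehat L^k=R^k+B^k.
\]
By \eqref{eq:ext} and \ref{S2}, $D^k\Jp S^\infty-L^\infty=B^\infty$. This limit is continuous, so $(D^k-B^\infty)^*_T\to0$ in probability by \ref{S1}. As $(D^k-B^\infty)^*\le1+(\widehat L^k)^*+B^\infty_\infty$, Lemma \ref{lem:adm}\ref{adm:ui} improves this to
\begin{equation}\label{eq:DtoB}
\|(D^k-B^\infty)^*_T\|\longrightarrow0.
\end{equation}
Consequently $R^k_0=D^k_0\to0$ in $\Lp^2$. For fixed $n$, we also get $q_n(D^k)\to q_n(B^\infty)$ in $\Lp^1$ and $w_n(D^k)\to w_n(B^\infty)$ in $\Lp^2$.

Apply Lemma \ref{lem:energy} in $\FG^k$, and use \eqref{eq:Bbound} and $q_n(B^\infty)\le w_n(B^\infty)B^\infty_T$. We obtain
\[
\limsup_k\|R^k_T\|^2\le\E[q_n(B^\infty)]+2\sqrt2\,\|w_n(B^\infty)\|\le3\sqrt2\,\|w_n(B^\infty)\|.
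\]
The right-hand side tends to $0$ as $n\to\infty$, because $B^\infty$ is continuous and $w_n(B^\infty)\le B^\infty_T\in\Lp^2$. By Doob's inequality, $(R^k)^*_T\to0$ in $\Lp^2$. The two conclusions now follow from $B^k=D^k-R^k$ and \eqref{eq:DtoB}, and from $L^k_T=\widehat L^k_T+R^k_T$ and Lemma \ref{lem:adm}\ref{adm:t}.
\end{proof}

\begin{corollary}\label{cor:bracket}
If $(M^k)_{k\in\Nb}$ is admissible, then for all $i,j$,
\[
\E\big[\big(\langle M^{k,i},M^{k,j}\rangle-\langle M^{\infty,i},M^{\infty,j}\rangle\big)^*\big]\longrightarrow0.
\]
\end{corollary}

\begin{proof}
By polarisation, we may take $M^k=\E[\eta^k|\G^k_\cdot]$ real-valued. Let $\eta$ be bounded and $\G^\infty_\infty$-measurable, and put $\widehat M^k:=\E[\eta|\G^k_\cdot]$. The Kunita--Watanabe inequality gives, for all $k\in\Nb$,
\[
\E\big[(\langle M^k\rangle-\langle\widehat M^k\rangle)^*\big]
=\E\big[\langle M^k-\widehat M^k,M^k+\widehat M^k\rangle^*\big]\le\|\eta^k-\eta\|\,\|\eta^k+\eta\|.
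\]
The bound converges to its value at $k=\infty$, which is as small as we like for a suitable $\eta$. After rescaling, it thus suffices to treat the case where $\eta^k=\eta$ for all $k\in\Nb$ and $|\eta|\le1$.

In that case let $S^k:=(M^k)^2$. Then $B^k=\langle M^k\rangle$, and $B^\infty$ is continuous by \ref{M1}. Condition \eqref{eq:ext} follows from Lemma \ref{lem:adm}\ref{adm:J}, applied to $(M^k,\E[\zeta|\G^k_\cdot])$, and from \ref{S2}. So $\E[(B^k-B^\infty)^*_T]\to0$ for every $T<\infty$, by Proposition \ref{prop:DM}. Beyond $T$, we have $\E[B^k_\infty-B^k_T]\le\|\eta-M^k_T\|^2$ for all $k\in\Nb$. With Lemma \ref{lem:adm}\ref{adm:t}, this gives
\[
\limsup_k\E[(B^k-B^\infty)^*]\le2\,\|\eta-M^\infty_T\|^2,
\]
and we let $T\to\infty$.
\end{proof}

\subsection{Step 2 holds}

\begin{proposition}\label{prop:approx}
Under \ref{M1}, \ref{M2} and \ref{M4}, we have $\rho_k(J_\infty)\to0$ for every $J\in\cI^\infty$.
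\end{proposition}

\begin{proof}
We must show that $\cI^\infty$ is contained in
\[
\cV:=\big\{M\in\cH^2(\FG^\infty):\ M_0=0\text{ and }\rho_k(M_\infty)\to0\big\}.
\]
This is a closed linear subspace of $\cH^2(\FG^\infty)$, because the $\rho_k$ are seminorms bounded by $\|\cdot\|$.

\medskip\noindent
(a) \emph{If $M\in\cV$ and $H$ is bounded and $\FG^\infty$-predictable, then $H\cdot M\in\cV$.}

Choose $M^k\in\cI^k$ with $M^k_\infty\to M_\infty$ in $\Lp^2$. Together with $M^\infty:=M$, they form an admissible sequence. Let $0\le s<t<\infty$ and $C\in\G^\infty_s$. Then
\[
\Pm(C|\G^k_s)\,(M^k_t-M^k_s)\longrightarrow\mathbf 1_C\,(M_t-M_s)\quad\text{in }\Lp^2,
\]
since both factors converge in $\Lp^2$ by Lemma \ref{lem:adm}\ref{adm:t} and the first is bounded by $1$. By \ref{I2}, the left-hand side is the terminal value of an element of $\cI^k$. This proves the claim for $H=\mathbf 1_{C\times(s,t]}$. Such processes span a dense subspace of the predictable elements of $\Lp^2(\ud\Pm\,\ud\langle M\rangle)$, so the general case follows from the It\^o isometry.

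\medskip\noindent
(b) \emph{$\cV$ contains every square-integrable integral against $\tmu^\infty$.}

Let $\cU:=\{U\in\Lp^2(\tP,M_{\mu^\infty}):U\star\tmu^\infty\in\cV\}$. By \ref{I4}, \ref{I2} and (a), this is a closed subspace, stable under multiplication by bounded predictable processes.

Let $h:\R^\ell\to[0,1/2]$ be continuous and vanish near $0$, and put $g:=-\log(1-h)$. For $k\in\Nb$, define
\[
A^k:=\sum_{s\le\cdot}g(\Delta X^k_s),\qquad S^k:=1-e^{-A^k},\qquad W^k(t,x):=e^{-A^k_{t-}}h(x).
\]
The process $S^k$ is an increasing step process with values in $[0,1]$, and $\Delta S^k_t=W^k(t,\Delta X^k_t)$. Thus $S^k=W^k*\mu^k$. By \ref{I3}, its Doob--Meyer decomposition is given by
\[
L^k=W^k\star\tmu^k,\qquad B^k=W^k*\nu^k.
\]
The process $B^\infty$ is continuous by \ref{I4}. The sequence $(X^k,\E[\zeta|\G^k_\cdot])$ is admissible by \ref{M2}, so Lemma \ref{lem:adm}\ref{adm:J}, \ref{S3} and \ref{S2} yield \eqref{eq:ext}. Proposition \ref{prop:DM} now shows that $L^k\in\cI^k$, and that $L^k_T\to L^\infty_T$ in $\Lp^2$ for every $T<\infty$. Since $L^k_{\cdot\wedge T}\in\cI^k$ by \ref{I2}, we get $L^\infty_{\cdot\wedge T}\in\cV$. Letting $T\to\infty$ gives $L^\infty\in\cV$, that is, $W^\infty\in\cU$.

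The functions $(n\wedge e^{A^\infty_-})W^\infty$ lie in $\cU$ and increase to $h\in\Lp^2(M_{\mu^\infty})$ as $n\to\infty$. Hence $h\in\cU$. By linearity, $\cU$ contains $H_t\,f(x)$ for every bounded predictable $H$ and every bounded continuous $f$ that vanishes near $0$. Recall that $M_{\mu^\infty}$ is carried by $\{x\neq0\}$ and is finite on each $\{|x|>\varepsilon\}$. By the monotone class theorem, these products therefore span a dense subspace, and $\cU=\Lp^2(\tP,M_{\mu^\infty})$.

\medskip\noindent
(c) \emph{$\cV$ contains every square-integrable integral against $X^{\infty,c}$.}

By \ref{I1}, $X^{k,i}-X^{k,i}_0\in\cI^k$. Hence $X^{\infty,i}-X^{\infty,i}_0\in\cV$, by \ref{M2} and Lemma \ref{lem:adm}\ref{adm:t} at $t=0$. Subtracting $x^i\star\tmu^\infty$, which lies in $\cV$ by (b), we find $X^{\infty,c,i}\in\cV$. By (a), $(Z\mathbf 1_{\{|Z|\le n\}})\cdot X^{\infty,c}\in\cV$ for every predictable $Z$. If $Z\cdot X^{\infty,c}$ is square-integrable, it is the limit of these martingales in $\cH^2(\FG^\infty)$ as $n\to\infty$, so it lies in $\cV$.
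\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The sequence $(Y^k)$ is admissible by \ref{M5}. So Lemma \ref{lem:adm}\ref{adm:t} gives
\[
\xi^k-Y^k_0\longrightarrow\xi^\infty-Y^\infty_0=I^\infty_\infty+N^\infty_\infty\quad\text{in }\Lp^2.
\]
By \eqref{eq:dist} and Proposition \ref{prop:approx},
\begin{equation}\label{eq:limsup}
\|N^k_\infty\|=\rho_k(\xi^k-Y^k_0)\le\rho_k(I^\infty_\infty)+\|\xi^k-Y^k_0-I^\infty_\infty\|\longrightarrow\|N^\infty_\infty\|.
\end{equation}
By \ref{M3}, $N^\infty=0$. Thus $N^k_\infty\to0$ in $\Lp^2$, which is Step 1, and $I^k_\infty=\xi^k-Y^k_0-N^k_\infty\to I^\infty_\infty$ in $\Lp^2$.

It follows that $(Y^k,I^k,N^k)$ and $(Y^k,X^k,N^k)$ are admissible sequences. Lemma \ref{lem:adm}\ref{adm:J}, applied to the first, gives \eqref{eq:main1}. Corollary \ref{cor:bracket}, applied to the second, gives \eqref{eq:main2} for the uniform distance, and hence for $\delta$.
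\end{proof}

\appendix

\section{Auxiliary results}\label{app}

\subsection{Joint convergence in the Skorokhod space}

We use the following criterion \cite[Proposition 3.6.5]{EK}, with the convention $\alpha_{0-}=\alpha_0$. One has $\alpha^k\to\alpha$ in $\D^q$ if and only if, for every $t\geq0$ and all sequences of times $t_k\to t$ and $s_k\to t$,
\begin{enumerate}[label=(\alph*)]
\item $|\alpha^k_{t_k}-\alpha_t|\wedge|\alpha^k_{t_k}-\alpha_{t-}|\to0$;
\item if $\alpha^k_{t_k}\to\alpha_t$ and $s_k\ge t_k$ for all $k$, then $\alpha^k_{s_k}\to\alpha_t$;
\item if $\alpha^k_{t_k}\to\alpha_{t-}$ and $s_k\le t_k$ for all $k$, then $\alpha^k_{s_k}\to\alpha_{t-}$.
\end{enumerate}
The next consequence is well known; compare the problems in \cite[Chapter 3]{EK}.

\begin{lemma}\label{lem:joint}
If $u^\top\alpha^k\to u^\top\alpha$ in $\D^1$ for every $u\in\{0,1\}^q$, then $\alpha^k\to\alpha$ in $\D^q$.
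\end{lemma}

\begin{proof}
Conditions (b) and (c) hold because they hold in each coordinate. For (a), note that $(\alpha^k_{t_k})$ is bounded, since its coordinates satisfy (a). Let $y$ be a limit point of this sequence, and put $a:=y-\alpha_t$ and $b:=y-\alpha_{t-}$. Condition (a) for $u^\top\alpha^k$ shows that the quadratic form $u\mapsto(u^\top a)(u^\top b)$ vanishes on $\{0,1\}^q$. It then vanishes at the basis vectors and at their pairwise sums, hence identically. So $a=0$ or $b=0$, as required.
\end{proof}

\begin{remark}
Coordinates and partial sums, which appear in \cite[Lemma A.1]{PPS}, do not suffice when $q\ge3$. For $\alpha^k=(\mathbf 1_{[1,\infty)},-\mathbf 1_{[1,\infty)},\mathbf 1_{[1+1/k,\infty)})$ they all converge, but $\alpha^k$ does not. This is why we use all $u\in\{0,1\}^q$.
\end{remark}

\subsection{Proof of Lemma \ref{lem:adm}}

\ref{adm:ui} We have $(M^k)^*\le n+\E[\eta^k\mathbf 1_{\{|\eta^k|>n\}}|\G^k_\cdot]^*$, and $x\mathbf 1_{\{x>2n\}}\le2(x-n)^+$ for $x\geq 0$. So Doob's inequality gives
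\[
\big\|(M^k)^*\mathbf 1_{\{(M^k)^*>2n\}}\big\|\le4\,\big\|\eta^k\mathbf 1_{\{|\eta^k|>n\}}\big\|.
\]
As $n\to\infty$, the right-hand side tends to $0$ uniformly in $k$, because $(\eta^k)$ converges in $\Lp^2$.

\smallskip
\ref{adm:J} Put $\widehat M^k:=\E[\eta^\infty|\G^k_\cdot]$. Weak convergence of the filtrations, applied to $u^\top\eta^\infty$, gives $u^\top\widehat M^k\Jp u^\top M^\infty$ for each $u\in\{0,1\}^q$. Applying Lemma \ref{lem:joint} along almost surely convergent subsequences, we get $\widehat M^k\Jp M^\infty$. Since $\|(M^k-\widehat M^k)^*\|\le2\|\eta^k-\eta^\infty\|\to0$, also $M^k\Jp M^\infty$. The claim follows from \ref{adm:ui} and the bound $\delta(M^k,M^\infty)\le(M^k)^*+(M^\infty)^*$.

\smallskip
\ref{adm:t} By quasi-left-continuity, $\Delta M^\infty_t=0$ almost surely. So $M^k_t\to M^\infty_t$ in probability by \ref{adm:J} and \ref{S1}, and in $\Lp^2$ by \ref{adm:ui}. \qed

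\end{document}
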